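\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clo}{\mathcal{O}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clz}{\mathcal{Z}}
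\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Isospectral Dirac operators and the local index formula\\ for quantum homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the quantum homogeneous spaces $G_q/H_q$, where $G$ is any simply connected semisimple compact Lie group and $H$ is any closed Poisson--Lie subgroup. From the quantum root vectors we build an elliptic operator on the full quantum flag manifold whose sign commutes with the coordinate functions up to exponentially small errors. A cancellation argument carries this sign to the spinors of $G_q/H_q$. This gives a $G_q$-equivariant regular spectral triple which has the spectrum of the cubic Dirac operator of $G/H$ and represents the fundamental class. Using a recursion for traces of intertwiners, we prove that its dimension spectrum is simple and consists of integers. The Connes--Moscovici local index formula therefore holds on all these spaces, in particular on every quantum flag manifold and on $SO_q(N)/SO_q(N-2)$.
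\end{abstract}

{\bf AMS Subject Classification No.:} 58B34, 58B32, 17B37, 19K56

\section{Introduction}

Fix $0<q<1$, a simply connected semisimple compact Lie group $G$, and a closed subgroup $H$ which is a Poisson--Lie subgroup for the standard Poisson structure. The $q$-deformation $G_q$ contains a quantum subgroup $H_q$, and the quotient $G_q/H_q$ has a coordinate $*$-algebra $\clo(G_q/H_q)$ with $C^*$-completion $C(G_q/H_q)$. This family includes the quantum groups themselves, the odd dimensional quantum spheres, the quantum Stiefel manifolds $SO_q(N)/SO_q(N-2)$, and all quantum flag manifolds. A good deal is known about their topology. Neshveyev and Tuset \cite{NT12} found a canonical $KK$-equivalence between $C(G_q/H_q)$ and $C(G/H)$. Independence of $q$ was proved for $C(G_q)$ by Giselsson \cite{Gis}, and for Stiefel manifolds of low rank by Bhuva, Biswas and Saurabh \cite{BBS}; see \cite{Sau} for all ranks in type $B$. The question that motivates \cite{BBS} is a geometric one: are these spaces noncommutative manifolds in the sense of Connes? This is the question we address.

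The basic test is the local index formula of Connes and Moscovici \cite{CM}. It needs a finitely summable regular spectral triple whose zeta functions continue meromorphically. On $G_q/H_q$ one also wants the triple to be equivariant and to carry the fundamental class. Connes and Landi \cite{CL} proposed to look for isospectral deformations, that is, for operators with the spectrum of the classical Dirac operator.

For $SU_q(2)$, Chakraborty and Pal \cite{CP03} found an equivariant triple, and Connes \cite{Con} established its local index formula. An isospectral triple was treated in \cite{DLSSV,SDLSV}. The Podle\'s spheres were handled in \cite{DDLW}, and the odd dimensional spheres in \cite{CP08,PS}. These works use explicit Clebsch--Gordan coefficients. Neshveyev and Tuset \cite{NT10,NT11} used the Drinfeld twist to obtain an isospectral triple on $G_q$ and identified its $K$-homology class. For quotients of higher rank much less is available. Kr\"ahmer \cite{Kra} defined Dirac operators on the irreducible flag manifolds. Operators of this kind have exponentially growing eigenvalues on the quantum projective spaces \cite{DD}, and regularity fails already for the standard Podle\'s sphere \cite{NT05}. Voigt and Yuncken \cite{VY15} constructed bounded equivariant Fredholm modules on $SU_q(3)/\bbt^2$. We know of no isospectral triple in the literature on that space, or on $SO_q(N)/SO_q(N-2)$ for $N\ge5$. We prove the following result for all $G$ and $H$.

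\begin{mainthm}
Let $d=\dim G/H$. There is a $G_q$-equivariant spectral triple $(\clo(G_q/H_q),\clh,D)$, of the parity of $d$, on the space $\clh$ of square integrable spinors of $G_q/H_q$, with the following properties.
\begin{enumerate}[(i)]
\item $D$ is unitarily equivalent to the cubic spin$^c$ Dirac operator $D_1$ of $G/H$.
\item The canonical $KK$-equivalence between $C(G_q/H_q)$ and $C(G/H)$ takes $[D]$ to the fundamental class $[D_1]$.
\item The triple is regular, and its dimension spectrum is simple and contained in $\{d,d-1,d-2,\ldots\}$.
\end{enumerate}
Its index pairing is computed by the Connes--Moscovici local index formula.
\end{mainthm}

The paper is organized as follows. Sect.~2 fixes conventions and defines $\clh$ and $D_1$. In Sect.~3, we use a filtration of De Concini--Kac type to construct a differential operator of high order on the full flag manifold. We prove an elliptic estimate for it, and deduce that its sign has exponentially small commutators with functions. In Sect.~4, we pass to $G_q/H_q$. This requires cancelling an infinite sum of homogeneous bundles from both sides of a unitary. The cancellation costs only a polynomial factor, which the exponential decay absorbs. We then define $D$ and prove (i) and regularity. Sect.~5 proves (ii). In Sect.~6, we show that traces of intertwiners satisfy a linear recursion up to exponentially small errors, uniformly up to the walls of the Weyl chamber. This takes the place of explicit Clebsch--Gordan coefficients and completes the proof of (iii).

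\medskip
\textbf{Notations:} We write $\bbn_0=\{0,1,2,\ldots\}$, and $\bbt$ for the unit circle. The complexified Lie algebra of $G$ is $\mathfrak g$, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$, $1\le i\le r$. The weight lattice is $P$, the set of dominant weights is $P_+$, and $Q_+=\sum_i\bbn_0\alpha_i$. A weight is written $\lambda=\sum_i\lambda_i\varpi_i$, and $\rho=\sum_i\varpi_i$. Short roots have squared length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. For a $\bbz/2$-graded space, $\sdim$ is the even dimension minus the odd dimension. The letters $C,c$ denote positive constants which may change from line to line. They never depend on the variable weights $\lambda,\mu$.

\section{Preliminaries}

\subsection{The quantum group $G_q$}

Let $U=U_q(\mathfrak g)$ be generated by $E_i,F_i$ and $K_\nu$, $\nu\in P$, and put $K_i=K_{\alpha_i}$. We use the coproduct of \cite{KS} and the involution $K_\nu^*=K_\nu$, $E_i^*=K_iF_i$. Thus
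\begin{equation}\label{rel}
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad
E_iE_j^*=q^{-(\alpha_i,\alpha_j)}\Big(E_j^*E_i+\delta_{ij}\frac{K_i^2-1}{q_i-q_i^{-1}}\Big).
\end{equation}
The conventions of \cite{NT11,NT12} are obtained by exchanging positive and negative roots.

A \emph{module} is a finite dimensional $*$-representation $V=\bigoplus_{\mu\in P}V[\mu]$ on which $K_\nu$ acts on $V[\mu]$ by $q^{(\nu,\mu)}$. The simple modules are the $V_\lambda$, $\lambda\in P_+$, with unit highest weight vectors $v_\lambda$. Characters and all multiplicities are the classical ones. By the Harish-Chandra isomorphism (see \cite{VY20}), there is a central element $\Omega\in U$ such that
\begin{equation}\label{casimir}
\Omega|_{V_\lambda}=\sum_{\alpha\ \mathrm{root}}q^{2(\lambda+\rho,\alpha)}\ge e^{c_0|\lambda|}\qquad\text{for some }c_0>0.
\end{equation}

The algebra $\clo(G_q)$ is spanned by the matrix coefficients $c_{\xi,v}(u)=\langle uv,\xi\rangle$, and $c_{\zeta,x}c_{\xi,v}=c_{\zeta\otimes\xi,x\otimes v}$. By the orthogonality relations (see \cite[Sect.~3]{NT11}), the GNS space of the Haar state is
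\[
L^2(G_q)=\bigoplus_{\lambda\in P_+}\overline{V_\lambda}\otimes V_\lambda,\qquad
c_{\xi,v}\mapsto d_\lambda^{-1/2}\,\overline{K_{-\rho}\xi}\otimes v,
\]
where
\begin{equation}\label{qdim}
d_\lambda=q^{-2(\lambda,\rho)}\prod_{\alpha>0}\frac{1-q^{2(\lambda+\rho,\alpha)}}{1-q^{2(\rho,\alpha)}} .
\end{equation}
For a module $X$, a vector $x\in X$ and an intertwiner $T:V_{\lambda+\nu}\to X\otimes V_\lambda$, define
\[
T[x]:V_\lambda\to V_{\lambda+\nu},\qquad T[x]v=T^*(x\otimes v).
\]
If $T\neq0$, then $\nu$ is a weight of $X$. Given intertwiners $T_l:V_{\lambda+\nu_l}\to X\otimes V_\lambda$ with $\sum_lT_lT_l^*=1$, left multiplication acts on $\overline{V_\lambda}\otimes V_\lambda$ by
\begin{equation}\label{mult}
c_{\zeta,x}=\sum_l\big(d_\lambda/d_{\lambda+\nu_l}\big)^{1/2}\ \overline{T_l[K_{-\rho}\zeta]}\otimes T_l[x].
\end{equation}
The scalar factors are bounded in $\lambda$, and one may take for the $T_l$ at most $\dim X$ isometries.

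\subsection{The quotient space $G_q/H_q$ and its spinors}\label{quot}

Fix $S\subset\{1,\ldots,r\}$. Let $L\subset G$ be the Levi subgroup which contains the maximal torus and has simple roots $\alpha_j$, $j\in S$. Its characters are the weights $\mu$ with $\mu_j=0$ for $j\in S$. Fix a group $\Gamma$ of such characters, of rank $k$, and let $H\subset L$ be their common kernel. The groups $H$ so obtained are exactly the closed Poisson--Lie subgroups of $G$ \cite[Sect.~1]{NT12}. The space $G/H$ is a principal $\bbt^k$-bundle over the flag manifold $G/L$.

Let $U_q(\mathfrak l)$ be generated by the $K_\nu$ and by $E_j,E_j^*$, $j\in S$. Denote by $N_\sigma$ its simple module of highest weight $\sigma$. For a $U_q(\mathfrak l)$-module $V$, the multiplicity space of $N_\sigma$ is
\[
V^\sigma=\{v\in V[\sigma]:E_jv=0\text{ for all }j\in S\}.
\]
For $\kappa\in\Gamma$, let $\cla_\kappa$ be the span of the $c_{\zeta,x}$ with $X$ any module, $\zeta\in X$ and $x\in X^\kappa$. Then
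\[
\cla:=\clo(G_q/H_q)=\bigoplus_{\kappa\in\Gamma}\cla_\kappa,\qquad \cla_0=\clo(G_q/L_q).
\]
A vector $x\in X^\kappa$ is killed by $E_j$ and $E_j^*$ for $j\in S$. By \eqref{rel}, $T[x]$ commutes with these operators. In particular, it maps $V_\lambda^\sigma$ to $V_{\lambda+\nu}^{\sigma+\kappa}$.

Let $\mathfrak u$ be the sum of the positive root spaces of $\mathfrak g$ outside $\mathfrak l$. Let $W_\sigma$ be the multiplicity space of the highest weight $\sigma$ in the $L$-module $\Lambda\mathfrak u$, graded by parity. Let $\gamma$ be an irreducible Clifford action of $\bbr\Gamma$ on a Hilbert space $\bbs$, with $\gamma(\mu)^*=\gamma(\mu)$ and $\gamma(\mu)^2=|\mu|^2$. For $\mu\in\Gamma$, put
\[
\cls(V,\mu)=\bigoplus_\sigma V^{\mu+\sigma}\otimes W_\sigma,\qquad
\clh_{\lambda,\mu}=\overline{V_\lambda}\otimes\cls(V_\lambda,\mu)\otimes\bbs,\qquad
\clh=\bigoplus_{\lambda\in P_+,\ \mu\in\Gamma}\clh_{\lambda,\mu}.
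\]
We write $\varepsilon$ for the grading of $\cls(V,\mu)$. For even $k$, the space $\clh$ is graded by the product $\chi$ of $\varepsilon$ and the chirality of $\bbs$. For odd $k$ we set $\chi=1$. Note that $k\equiv d$ modulo $2$. The block $\clh_{\lambda,\mu}$ vanishes unless $|\mu|\le|\lambda|+C$. The algebra $\cla$ acts on $\clh$ by \eqref{mult}, and $G_q$ acts by translations on the factors $\overline{V_\lambda}$.

For $q=1$, the space $\clh$ is the Peter--Weyl decomposition of the $L^2$-spinors of $G/H$. The spin$^c$ structure comes from the complex structure of $G/L$ and the trivial vertical bundle. Kostant's cubic Dirac operator $D_{G/L}$, twisted by a line bundle, acts on $\cls(V_\lambda,\mu)$. It is odd and self-adjoint, with square $|\lambda+\rho|^2-|\mu+\rho|^2$ \cite{Kos}. Let $\rho_\Gamma$ be the orthogonal projection of $\rho$ to $\bbr\Gamma$. The cubic Dirac operator of $G/H$ is
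\begin{equation}\label{classical}
D_1=D_{G/L}\otimes1+\varepsilon\otimes\gamma(\mu+\rho_\Gamma),\qquad
D_1^2=Q(\lambda):=|\lambda+\rho|^2-|\rho-\rho_\Gamma|^2 .
\end{equation}
It differs from the Riemannian spin$^c$ Dirac operator of the normal metric by a bundle endomorphism, so it represents the fundamental class.

\subsection{Spectral triples and the local index formula}\label{lif}

A spectral triple $(\cla,\clh,D)$ consists of a unital $*$-algebra of bounded operators on $\clh$ and a self-adjoint operator $D$ with compact resolvent, such that $[D,a]$ is bounded for $a\in\cla$. Put $\delta=[|D|,\cdot\,]$. The triple is \emph{regular} if all $\delta^j(a)$ and $\delta^j([D,a])$ are bounded. It has \emph{simple dimension spectrum} contained in a discrete set if, for each $b$ in the algebra generated by these operators, $\Tr(b|D|^{-s})$ extends meromorphically to $\bbc$ with at most simple poles, all in that set. Here $|D|^{-s}$ is taken to be zero on $\ker D$.

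We use the theorem of Connes and Moscovici \cite{CM} in the form proved in \cite{CPRS}, which has no growth condition on vertical lines. Write $b^{(j)}$ for the $j$-fold commutator of $b$ with $D^2$. Suppose that the triple is regular and finitely summable, and that the functions
\begin{equation}\label{cmzeta}
\Tr\Big(\chi\,a_0[D,a_1]^{(j_1)}\cdots[D,a_m]^{(j_m)}(1+D^2)^{-m/2-j_1-\cdots-j_m-z}\Big)
\end{equation}
extend meromorphically to $\bbc$. Then the index pairing is given by a $(b,B)$-cocycle which is a finite universal linear combination of their Laurent coefficients at $z=0$. When the poles are simple, only the residues enter for $m>0$, and the constant term for $m=0$.

\section{An elliptic operator on the full flag manifold}

\subsection{A filtration of $U$}

Fix a reduced word for the longest element of the Weyl group. It orders the positive roots as $\beta_1,\ldots,\beta_n$, and gives root vectors $Z_1,\ldots,Z_n$ in the algebra $U^+$ generated by the $E_i$. The ordered monomials in the $Z_j$ form a basis of $U^+$. For $j<l$, the Levendorskii--Soibelman relations \cite{LS} say that
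\begin{equation}\label{ls}
Z_jZ_l-q^{\pm(\beta_j,\beta_l)}Z_lZ_j\in\operatorname{span}\{\text{monomials in }Z_{j+1},\ldots,Z_{l-1}\text{ of weight }\beta_j+\beta_l\}.
\end{equation}
The sign depends on conventions and will not matter.

Let $h$ be the largest height of a root. Choose an odd integer $B>2h$ and an even integer $A>2hB^n$. Give the letters $Z_j$ and $Z_j^*$ the odd degree
\[
m_j=A\hgt(\beta_j)+B^j .
\]
A \emph{word} is a product of such letters. Let $U_e$ be the span of the elements $uK_\nu$, where $u$ is a word of degree at most $e$. This is an exhaustive $*$-algebra filtration of $U$, a numerical version of the filtration of De Concini and Kac \cite{DK}. Put $M_0=m_1\cdots m_n$. Fix an odd multiple $M$ of $M_0$ such that $M\ge2nM_0$ and $\Omega\in U_M$.

\begin{lmma}\label{filt}
Let $u$ be a word of degree $e$.
\begin{enumerate}[(i)]
\item Modulo $U_{e-1}$, permuting the letters of $u$ multiplies it by a positive number.
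\item $\Delta(u)-1\otimes u\in U\otimes U_{e-1}$.
\item If $e\le2M$, then $u$ is a linear combination of elements $u_1^*u_2K_\nu$, where $u_1,u_2$ are words of degree at most $M$ and $\deg u_1+\deg u_2\le e$.
\end{enumerate}
\end{lmma}

\begin{proof}
Let the height of a word be the sum of the numbers $\hgt(\beta_j)$ over its letters. A word of height at most $2h$ has at most $2h$ letters. By the choice of $A$, among such words smaller height implies smaller degree.

By the choice of $B$, the monomials on the right of \eqref{ls} have degree less than $m_j+m_l$. By \eqref{rel}, for all $j,l$ the element $Z_jZ_l^*-q^{-(\beta_j,\beta_l)}Z_l^*Z_j$ is a combination of elements $u'K_\nu$, with $u'$ a word of height less than $\hgt(\beta_j)+\hgt(\beta_l)$. These relations and their adjoints give (i). Likewise, $\Delta(Z_j)-1\otimes Z_j$ involves in its second leg only words of height less than $\hgt(\beta_j)$. This proves (ii) for letters, and hence for words.

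For (iii), remove letters from $u$ as follows. While the remaining letters have total degree greater than $M\ge nM_0$, some index $j$ accounts for degree at least $M_0$, and we remove $M_0/m_j$ letters with that index. The process stops after at most $M/M_0$ steps. So the letters fall into two groups of degree at most $M$. Now apply (i) and induction on $e$.
\end{proof}

\subsection{The operator and the elliptic estimate}

The integers $n_j=M/m_j$ are odd. Define
\[
Y_j=Z_j(Z_j^*Z_j)^{(n_j-1)/2}.
\]
All these words have degree $M$, while $Y_j$ still has weight $\beta_j$. By Lemma \ref{filt}(i), for $j<l$ there are positive numbers $a_{jl},b_{jl}$ with
\[
Y_jY_l\equiv a_{jl}Y_lY_j,\qquad Y_jY_l^*\equiv b_{jl}Y_l^*Y_j\pmod{U_{2M-1}}.
\]
Let $\Lambda$ be the exterior algebra of $\bbc^n$, with orthonormal basis $e_J$, $J\subset\{1,\ldots,n\}$, and creation operators $\psi_j$. For $j<l$ put $t_{lj}=(a_{jl}b_{jl})^{1/2}$ and $t_{jl}=(b_{jl}/a_{jl})^{1/2}$. Define
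\[
\theta_je_J=\Big(\prod_{l\in J\setminus\{j\}}t_{jl}\Big)\psi_je_J .
\]
Then $\theta_j^2=0$, and for $j<l$ one has $\theta_l\theta_j=-a_{jl}\theta_j\theta_l$ and $\theta_l^*\theta_j=-b_{jl}\theta_j\theta_l^*$. Set
\[
\cld=\sum_{j=1}^n\big(Y_j\otimes\theta_j+Y_j^*\otimes\theta_j^*\big)\in U_M\otimes\End\Lambda .
\]
The mixed terms of $\cld^2$ cancel in top degree. Also $Y_jY_j^*$ is a positive multiple of $Y_j^*Y_j$ in top degree, and $\theta_j\theta_j^*+\theta_j^*\theta_j$ is invertible. Hence there are positive definite matrices $\omega_j$ such that
\begin{equation}\label{square}
\cld^2\equiv\sum_jY_j^*Y_j\otimes\omega_j\pmod{U_{2M-1}\otimes\End\Lambda}.
\end{equation}
For a module $V$ and $\mu\in P$, the element $\cld$ acts as an odd self-adjoint operator on
\[
\clc(V,\mu)=\bigoplus_JV[\mu+\beta_J]\otimes e_J,\qquad \beta_J=\sum_{j\in J}\beta_j,
\]
graded by the parity of $|J|$. For $u\in U$ we write $uv$ for $(u\otimes1)v\in V\otimes\Lambda$.

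\begin{ppsn}\label{elliptic}
There is a constant $C$ such that, for every module $V$, every $\mu\in P$, every $v\in\clc(V,\mu)$ and every word $u$ of degree at most $M$,
\[
\|uv\|\le C\tau^{\deg u}\big(\|v\|+\tau^{-M}\|\cld v\|\big)\qquad\text{whenever }\ \tau\ge e^{C(1+|\mu|)}.
\]
\end{ppsn}

\begin{proof}
The \emph{content} of a word is the vector $a\in\bbn_0^n$ in which $a_j$ counts the letters equal to $Z_j$ or $Z_j^*$. Let $\Sigma=\{a\in\bbn_0^n:\sum_j m_ja_j\le M\}$. Its \emph{vertices} are $0$ and the points $n_j\mathbf e_j$, where $\mathbf e_j$ are the coordinate vectors. We pass from the vertices to all of $\Sigma$ by taking midpoints, as in Reznick's treatment of the arithmetic-geometric inequality \cite{Rez}.

\medskip\noindent\textbf{Claim 1:} Every $a\in\Sigma$ other than a vertex is the midpoint of two distinct points of $\Sigma$.

If $\sum_j m_ja_j\le M-M_0$, take $a\pm\mathbf e_j$ with $a_j>0$. If $m_ja_j\ge M_0$ and $m_la_l\ge M_0$ for some $j\ne l$, take $a\pm M_0(\mathbf e_j/m_j-\mathbf e_l/m_l)$. In the remaining case some $j$ has $m_ja_j\ge M-nM_0\ge M/2$, and we take $n_j\mathbf e_j$ and $2a-n_j\mathbf e_j$. This proves the claim.

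\medskip
Fix $v\ne0$ and $\tau\ge1$. Let $\Xi$ be the maximum of $\tau^{-\deg u}\|uv\|$ over all words of degree at most $M$. Let $x(a)\,\Xi$ be the same maximum over the words of content $a$. By Lemma \ref{filt}(iii), each $w\in U_e\otimes\End\Lambda$ with $e\le2M$ satisfies
\begin{equation}\label{lower}
|\langle wv,v\rangle|\le \exp\big(C_w(1+|\mu|)\big)\,\tau^{e}\,\Xi^2,
\end{equation}
with $C_w$ depending only on $w$. The exponential accounts for the factors $K_\nu$. Only finitely many $w$ occur below. Let $C_1$ be the largest of their constants, and put
\[
\eta=\tau^{-1}\exp\big(C_1(1+|\mu|)\big),\qquad y=\Xi^{-1}\big(\|v\|+\tau^{-M}\|\cld v\|\big).
\]

\noindent\textbf{Claim 2:} If $a$ is a vertex, then $x(a)^2\le C(y^2+\eta)$. Otherwise $x(a)^2\le C(x(b)+\eta)$ for some $b\in\Sigma$ of larger Euclidean norm than $a$. Here $C$ is independent of $V,\mu,v,\tau$.

Clearly $x(0)\le y$. If $u$ has content $n_j\mathbf e_j$, then $u^*u$ is a positive multiple of $Y_j^*Y_j$ modulo $U_{2M-1}$. So the first assertion follows from \eqref{square} and \eqref{lower}. Now let $u$ have content $a=(b+b')/2$ as in Claim 1. We may assume $|b|>|a|$. The word $u^*u$ has content $b+b'$. By Lemma \ref{filt}(i), it is a multiple of $u_1^*u_2$ modulo $U_{2\deg u-1}$, for some words $u_1,u_2$ of contents $b,b'$. The Cauchy--Schwarz inequality and \eqref{lower} give $x(a)^2\le C(x(b)x(b')+\eta)$. Since $x(b')\le1$, the claim follows.

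\medskip
The set $\Sigma$ is finite. By Claim 2 and downward induction on $|a|$, there is a constant $c>0$ such that $y\le c$ and $\eta\le c$ would force $x(a)<1$ for all $a$. But $\max_a x(a)=1$. Hence $\eta\le c$ implies $y>c$, which is the assertion.
\end{proof}

\begin{ppsn}\label{phase}
There are $\epsilon,c,R>0$ with the following properties. Put
\[
\clz=\{(\lambda,\mu)\in P_+\times P:\ |\lambda|\ge R,\ |\mu|\le\epsilon|\lambda|\}.
\]
The operator $\cld$ is invertible on $\clc(V_\lambda,\mu)$ for $(\lambda,\mu)\in\clz$. For every module $X$ and $x\in X[\kappa]$ there is $C_x$ such that
\[
\big\|\sgn(\cld)\,T[x]-T[x]\sgn(\cld)\big\|\le C_x\|T\|e^{-c|\lambda|}\quad\text{on }\clc(V_\lambda,\mu),
\]
for all intertwiners $T:V_{\lambda+\nu}\to X\otimes V_\lambda$, provided that $(\lambda,\mu)$ and $(\lambda+\nu,\mu+\kappa)$ lie in $\clz$.
\end{ppsn}

\begin{proof}
Apply Proposition \ref{elliptic}, with the smallest allowed $\tau$, to the words occurring in $\Omega\in U_M$. By \eqref{casimir},
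\[
e^{c_0|\lambda|}\|v\|\le e^{C(1+|\mu|)}\big(\|v\|+\|\cld v\|\big),\qquad v\in\clc(V_\lambda,\mu).
\]
Put $g=e^{c_0|\lambda|/2}$. For small $\epsilon$ and large $R$, we get $|\cld|\ge g$ on $\clz$, and every $\tau\ge g^{1/M}$ is allowed in Proposition \ref{elliptic}.

Write $J=T[x]$. By Lemma \ref{filt}(ii), there are finitely many $u_l\in U$ and $w_l\in U_{M-1}\otimes\End\Lambda$, independent of $x$, such that
\[
(\cld J-J\cld)v=\sum_lT^*(u_lx\otimes w_lv).
\]
For $s\in\bbr$, apply Proposition \ref{elliptic} to $(\cld-is)^{-1}v$ with $\tau^M=g+|s|$. This gives
\[
\|(\cld J-J\cld)(\cld-is)^{-1}\|\le C_x\|T\|\,e^{C|\mu|}(g+|s|)^{-1/M},
\]
with $C$ independent of $x$. On the target space $\|(\cld-is)^{-1}\|\le C_x(g+|s|)^{-1}$, because $\nu$ is a weight of $X$. From $\sgn\cld=\frac1\pi\,\mathrm{p.v.}\!\int_\bbr(\cld-is)^{-1}ds$ we obtain
\[
\sgn(\cld)J-J\sgn(\cld)=-\frac1\pi\int_\bbr(\cld-is)^{-1}(\cld J-J\cld)(\cld-is)^{-1}\,ds .
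\]
The norm is at most $C_x\|T\|e^{C|\mu|}g^{-1/M}$. It remains to decrease $\epsilon$ so that $C\epsilon<c_0/2M$.
\end{proof}

For $SU_q(2)$, the operator $\sgn\cld$ is built from the phase of $E_1$. In rank two, the phases of $E_1$ and $E_2$ are the building blocks of \cite{VY15}.

\section{The Dirac operator on $G_q/H_q$}

\subsection{Cancellation}

The spaces $\clc(V,\mu)$ are attached to the maximal torus, and $\cld$ has no invariance under $L_q$. To pass to $\cls(V,\mu)$ we use the transfer function of a unitary block matrix, familiar from Liv\v sic's theory, together with the Kolmogorov--Smirnov bound for functions with positive real part.

\begin{lmma}\label{transfer}
Let
\[
\begin{pmatrix}w_{11}&w_{12}\\ w_{21}&w_{22}\end{pmatrix}:\mathcal R^+\oplus\mathcal B\to\mathcal R^-\oplus\mathcal B
\]
be a unitary between finite dimensional Hilbert spaces.
\begin{enumerate}[(i)]
\item If $z\in\bbt$ and $1-zw_{22}$ is invertible, then $w(z)=w_{11}+zw_{12}(1-zw_{22})^{-1}w_{21}$ is a unitary from $\mathcal R^+$ to $\mathcal R^-$.
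\item $\int_\bbt\|(1-zw_{22})^{-1}\|^{1/2}\,|dz|\le C(\dim\mathcal B)^2$, with an absolute constant $C$.
\end{enumerate}
\end{lmma}

\begin{proof}
For $\xi\in\mathcal R^+$ put $y=(1-zw_{22})^{-1}w_{21}\xi$. The given unitary maps $(\xi,zy)$ to $(w(z)\xi,y)$. So $w(z)$ is an isometry between spaces of equal dimension.

For $0\ne v\in\mathcal B$, the function $f(z)=\langle(1-zw_{22})^{-1}v,v\rangle$ has positive real part on the open unit disc, since $\|w_{22}\|\le1$. Hence $|f|^{1/2}\le\sqrt2\operatorname{Re}f^{1/2}$. The mean value property and Fatou's lemma give $\int_\bbt|f|^{1/2}|dz|\le2\pi\sqrt2\,\|v\|$. By polarization, each matrix entry of $(1-zw_{22})^{-1}$ satisfies such a bound. Summing over the entries proves (ii).
\end{proof}

\begin{ppsn}\label{F}
For $(\lambda,\mu)\in\clz$ with $\mu\in\Gamma$, there are odd self-adjoint unitaries $F$ on $\cls(V_\lambda,\mu)$ with the following property. For every module $X$, $\kappa\in\Gamma$ and $x\in X^\kappa$,
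\[
\|F\,T[x]-T[x]\,F\|\le C_x\|T\|e^{-c|\lambda|}\quad\text{on }\cls(V_\lambda,\mu),
\]
for all intertwiners $T:V_{\lambda+\nu}\to X\otimes V_\lambda$, provided that $(\lambda,\mu)$ and $(\lambda+\nu,\mu+\kappa)$ lie in $\clz$.
\end{ppsn}

\begin{proof}
Decompose $V$ under $U_q(\mathfrak l)$, and use $N_{\mu+\sigma}=\bbc_\mu\otimes N_\sigma$. This gives a graded unitary identification
\[
\clc(V,\mu)=\bigoplus_\sigma V^{\mu+\sigma}\otimes C_\sigma,\qquad C_\sigma=\bigoplus_JN_\sigma[\beta_J]\otimes e_J .
\]
The spaces $C_\sigma$ do not depend on $V$ or $\mu$. Since $T[x]$ commutes with $E_j,E_j^*$ for $j\in S$, it acts on the first factors only.

The number $\sdim C_\sigma$ is the constant term of $\ch N_\sigma\cdot\prod_{\beta>0}(1-e^{-\beta})$. Split the product into the roots of $\mathfrak l$ and those of $\mathfrak u$. By the Weyl character formula for $L$, this constant term is the multiplicity of the trivial $L$-module in $N_\sigma\otimes(\Lambda^{\rm even}\mathfrak u-\Lambda^{\rm odd}\mathfrak u)^*$. Hence $\sdim C_\sigma=\sdim W_\sigma$. We can therefore fix graded orthogonal decompositions
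\[
C_\sigma\cong R_\sigma\oplus(B_\sigma\otimes\bbc^{1|1}),\qquad W_\sigma\cong R_\sigma\oplus(B'_\sigma\otimes\bbc^{1|1}),
\]
where $R_\sigma$ is purely even or purely odd, and $\bbc^{1|1}$ has one even and one odd basis vector.

Let $\mathcal R=\bigoplus_\sigma V_\lambda^{\mu+\sigma}\otimes R_\sigma$, and define $\mathcal B,\mathcal B'$ in the same way. The even-to-odd part of $\sgn\cld$ is a unitary $w^{\lambda,\mu}:\mathcal R^+\oplus\mathcal B\to\mathcal R^-\oplus\mathcal B$. As $T[x]$ respects these decompositions, each of the four entries of $w^{\lambda,\mu}$ satisfies the estimate of Proposition \ref{phase}.

The dimension of $\mathcal B$, and the number of $\mu$ with $(\lambda,\mu)\in\clz$, grow at most polynomially in $\lambda$. By Lemma \ref{transfer}(ii), the function
\[
z\mapsto\sum_{\lambda,\mu}|\lambda|^{-p}\,\big\|(1-zw_{22}^{\lambda,\mu})^{-1}\big\|^{1/2}
\]
is integrable on $\bbt$ for large $p$. Fix one point $z$ at which it is finite. Then $\|(1-zw_{22}^{\lambda,\mu})^{-1}\|\le C|\lambda|^{2p}$ for all $\lambda,\mu$. Since $z$ is the same on all blocks,
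\[
\big[(1-zw_{22})^{-1},T[x]\big]=z(1-zw_{22})^{-1}\big[w_{22},T[x]\big](1-zw_{22})^{-1}.
\]
Hence the unitaries $w^{\lambda,\mu}(z)$ commute with $T[x]$ up to $C_x\|T\|\,|\lambda|^{4p}e^{-c|\lambda|}$. Let $F$ be the odd self-adjoint operator whose even-to-odd part is
\[
w^{\lambda,\mu}(z)\oplus1:\mathcal R^+\oplus\mathcal B'\to\mathcal R^-\oplus\mathcal B'.
\]
The estimate holds after decreasing $c$.
\end{proof}

\subsection{The spectral triple}

Increase $R$ so that $\epsilon R>|\rho_\Gamma|$, and put $F=0$ on the blocks outside $\clz$. Choose a smooth function $\vartheta:[0,\infty)\to[0,\pi/2]$ which equals $0$ on $[0,\epsilon/4]$ and $\pi/2$ on $[\epsilon/2,\infty)$. We agree that $\mu/|\mu|=0$ for $\mu=0$.

\begin{dfn}\label{D}
The operator $D$ preserves each $\clh_{\lambda,\mu}$ and acts trivially on the factor $\overline{V_\lambda}$. For $|\lambda|\ge R$ it is given on $\cls(V_\lambda,\mu)\otimes\bbs$ by
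\[
D=Q(\lambda)^{1/2}\Big(\cos\vartheta\cdot F\otimes1+\sin\vartheta\cdot\varepsilon\otimes\gamma(\mu/|\mu|)\Big),\qquad\vartheta=\vartheta(|\mu|/|\lambda|).
\]
On the finitely many remaining nonzero blocks, $D$ is obtained from $D_1$ through any graded unitary between $\cls(V_\lambda,\mu)$ and its classical counterpart.
\end{dfn}

For a flag manifold $\Gamma=0$, and the formula is simply $D=Q(\lambda)^{1/2}F$. In general, up to finitely many blocks,
\begin{equation}\label{fg}
D=f(\lambda,\mu)F+\varepsilon\otimes g(\lambda,\mu),
\end{equation}
where $f$ is scalar, $g$ takes values in $\End\bbs$, and $f$ vanishes for $|\mu|\ge\epsilon|\lambda|/2$. Only the region $|\mu|\le|\lambda|+C$ matters. After a cut-off outside this region and near the origin, $f$, $g$ and $Q^{1/2}$ are classical symbols of order one on $\bbr P\times\bbr\Gamma$.

\begin{thm}\label{triple}
$(\cla,\clh,D)$ is a $G_q$-equivariant regular spectral triple, graded by $\chi$ when $d$ is even. The operator $D$ is unitarily equivalent to $D_1$.
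\end{thm}

\begin{proof}
The operator $D$ is self-adjoint and equivariant, and it anticommutes with $\chi$ for even $k$. The two terms in Definition \ref{D} anticommute, so $D^2=Q(\lambda)$.

By \eqref{classical}, the operators $D$ and $D_1$ have the same scalar square on corresponding blocks, and these blocks have the same dimension. To prove unitary equivalence it is enough to compare traces, for $|\lambda|\ge R$. Put $m=\sdim\cls(V_\lambda,\mu)$. On $\cls(V_\lambda,\mu)\otimes\bbs$,
\[
\Tr D=m\,Q(\lambda)^{1/2}\sin\vartheta\,\Tr\gamma(\mu/|\mu|),\qquad \Tr D_1=m\Tr\gamma(\mu+\rho_\Gamma).
\]
Both vanish unless $k=1$ and $m\ne0$. In that case the block carries no invertible odd operator. Thus $(\lambda,\mu)\notin\clz$, so $\sin\vartheta=1$ and $|\mu|>|\rho_\Gamma|$. Also $D_{G/L}=0$ on the block, so $Q(\lambda)^{1/2}=|\mu+\rho_\Gamma|$. The vectors $\mu$ and $\mu+\rho_\Gamma$ point in the same direction, and the traces agree. In particular $D$ has compact resolvent.

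By \eqref{mult}, an element of $\cla$ is a finite sum of bounded operators $a$ which shift $(\lambda,\mu)$ by a fixed $(\nu,\kappa)$ and commute with $\varepsilon$ and $\End\bbs$. Up to finitely many blocks,
\[
[D,a]=f[F,a]+[f,a]F+[\varepsilon\otimes g,a].
\]
The last two terms are bounded because $f$ and $g$ are Lipschitz. Where the first term is nonzero, its source and target blocks lie in $\clz$, with finitely many exceptions. By Proposition \ref{F} and \eqref{mult}, it is $O(|\lambda|e^{-c|\lambda|})$. So $[D,a]$ is bounded.

Finally, on an operator which shifts $\lambda$ by $\nu$, the derivation $\delta$ is multiplication by the bounded function $Q(\lambda+\nu)^{1/2}-Q(\lambda)^{1/2}$. This proves regularity.
\end{proof}

\section{The $K$-homology class}

By \cite{NT12}, the algebras $C(G_{q'}/H_{q'})$, $q'\in[q,1]$, form a continuous subfield of the field $C(G_{q'})$, and each evaluation map on its algebra of sections is a $KK$-equivalence. This defines the canonical $KK$-equivalence between $C(G_q/H_q)$ and $C(G/H)$. The modules $V_\lambda$ for different $q'$ can be realized on one weight-graded Hilbert space so that their matrix coefficients are continuous sections of $C(G_{q'})$; see \cite[Sect.~1]{NT11}.

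\begin{thm}\label{class}
The canonical $KK$-equivalence takes $[D]$ to $[D_1]$.
\end{thm}

\begin{proof}
\textbf{Case (A) $H=L$:} We follow Bott's computation of the index of a homogeneous operator \cite{Bot}. Let $\eta\in P_+$ and $X=V_\eta$. The subspace $N_\eta=U_q(\mathfrak l)v_\eta$ is a sum of weight spaces of $X$. Let $\pi$ be the projection onto it. Let $\mathbf u=(c_{e_a,e_b})_{a,b}$ be the unitary matrix of coefficients of $X$ in an orthonormal basis, and put
\[
p_\eta=\mathbf u(\pi\otimes1)\mathbf u^*\in\End X\otimes\clo(G_q).
\]
Let $U$ act on $L^2(G_q)$ through the factors $V_\lambda$. We have
\[
\mathbf u(x\otimes c_{\xi,v})=\sum_ae_a\otimes c_{e_a\otimes\xi,\,x\otimes v}.
\]
So $\mathbf u$ carries the tensor product action on $X\otimes L^2(G_q)$ to the action on $L^2(G_q)$ alone. In particular $p_\eta$ commutes with the latter action of $U_q(\mathfrak l)$, and its entries lie in $\clo(G_q/L_q)$.

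Let $\pi_\lambda$ be the projection of $L^2(G_q)$ onto $\overline{V_\lambda}\otimes V_\lambda$. The projections $\mathbf u(1\otimes\pi_\lambda)\mathbf u^*$ commute with $p_\eta$ and with the action of $U$ on $L^2(G_q)$. By Schur's lemma, they act on each $X\otimes\overline{V_{\lambda'}}\otimes V_{\lambda'}$ through the first two factors. Hence they act on $X\otimes\clh$ and commute with $1\otimes D$. They split $p_\eta(X\otimes\clh)$ into finite dimensional graded spaces, which $\mathbf u^*$ identifies with $\overline{V_\lambda}\otimes\cls(N_\eta\otimes V_\lambda,0)$. Therefore
\[
\langle[p_\eta],[D]\rangle=\sum_{\lambda\in P_+}\dim V_\lambda\cdot\sdim\cls(N_\eta\otimes V_\lambda,0).
\]
The same argument applies to $D_1$ at $q=1$, and the right side does not depend on $q$.

The projections $p_\eta$ form a continuous section, and at $q=1$ they define the bundle $G\times_LN_\eta$. Homogeneous bundles generate $K^0(G/L)$ \cite{Pit}. Those with $\eta\in P_+$ suffice. Indeed, let $\ell$ be the line bundle of weight $\sum_{i\notin S}\varpi_i$. Any $L$-dominant weight becomes dominant after twisting by a high power of $\ell$, and $1$ is an integer combination of arbitrarily high powers of $[\ell]$, because $1-[\ell]$ is nilpotent. Since $G/L$ has only even dimensional cells, a $K$-homology class is determined by its pairing with $K^0(G/L)$. This proves Case (A).

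\medskip
\noindent\textbf{Case (B) $H\ne L$:} Put $A=C(G_q/H_q)$ and $B=C(G_q/L_q)$. The torus $\widehat\Gamma$ acts on $A$ with fixed point algebra $B$. Its spectral subspaces $A_\mu$ are the closures of the $\cla_\mu$. Take a unit extremal vector $x$ of weight $-\mu$ in a simple module $X$. Then $x\in X^{-\mu}$, and the elements $b_a=c_{e_a,x}^*\in\cla_\mu$ satisfy $\sum_ab_ab_a^*=1$. So each $A_\mu$ is a finitely generated projective Hilbert $B$-module. The operator $\gamma(\mu/|\mu|)$ on $\bigoplus_\mu A_\mu\otimes\bbs$ thus defines a class $\mathbf v\in KK_k(A,B)$, the Dirac class along the fibres.

Let $(\clh^L,D^L)$ be the triple of $G_q/L_q$ built from the operators $F$ with $\mu=0$. Multiplication identifies $(\bigoplus_\mu A_\mu\otimes\bbs)\otimes_B\clh^L$ with $\clh$; it is onto because $\sum_a b_ab_a^*=1$. We arrange the Koszul signs so that the operator of $\mathbf v$ becomes $\varepsilon\otimes\gamma(\mu/|\mu|)$. For odd $k$ we adjoin a Clifford generator in the usual way. We now check the two conditions of Connes and Skandalis \cite[Appendix A]{CS} for a Kasparov product.

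For fixed $\mu$ we have $\sgn D=F\otimes1$ for all but finitely many $\lambda$. By Proposition \ref{F}, for $a\in\cla_\mu$ and $s\in\bbs$, the map $\xi\mapsto a\xi\otimes s$ intertwines $\sgn D^L$ and $\sgn D$ modulo compact operators. This is the connection condition. Outside finitely many blocks, the anticommutator of $\sgn D$ with $\varepsilon\otimes\gamma(\mu/|\mu|)$ is $2\sin\vartheta\ge0$. This is the positivity condition. Hence
\[
[D]=\mathbf v\otimes_B[D^L].
\]
At $q=1$, the first formula in \eqref{classical} is the standard factorization of $[D_1]$ in the same form.

The elements $b_a$ are continuous sections over $[q,1]$. So $\mathbf v$ is also defined for the algebras of sections, and it is compatible with the evaluation maps. The canonical $KK$-equivalences therefore match the quantum and classical classes $\mathbf v$. The theorem now follows from Case (A).
\end{proof}

\section{Dimension spectrum}

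By \eqref{mult}, the zeta functions of $D$ are built from traces of the operators $T[x]$. Traces of intertwiners were studied by Etingof and Varchenko \cite{EV}. We need their behaviour as $\lambda\to\infty$, uniformly up to the walls of the chamber. The degeneration $K_i\to0$ that we use appears in \cite{DN}, and related asymptotics of Clebsch--Gordan coefficients are discussed in \cite{BGN}. We give direct proofs of what we need.

\subsection{Tame families of intertwiners}

Let $\cle$ be the $*$-algebra of bounded functions $f$ on $P_+$ such that
\[
|f(\lambda+\varpi_i)-f(\lambda)|\le Cq^{\lambda_i}\qquad(\lambda\in P_+,\ 1\le i\le r).
\]
Functions on $P_+$, and the modules $V_\lambda$, are extended by zero to nondominant weights. We use four elementary facts.
\begin{itemize}
\item $\cle$ is stable under translations by $P$.
\item $\cle$ contains $q^{(\lambda,\beta)}$ for $\beta\in Q_+$. By \eqref{qdim}, it contains the scalar factors in \eqref{mult}, taken to be zero when $\lambda+\nu_l\notin P_+$.
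\item If $f\in\cle$ tends to $0$ whenever $\lambda_i\to\infty$ with the other coordinates fixed, then $|f(\lambda)|\le Cq^{\lambda_i}$ on all of $P_+$.
\item Let a positive matrix over $\cle$ have its nonzero eigenvalues bounded away from $0$. Then its support projection, and its real powers taken on the support, have entries in $\cle$. Indeed, these are Lipschitz functions of a matrix of fixed size.
\end{itemize}

Let $\clf=\bigoplus_{\beta\in Q_+}\clf_\beta$ be the free algebra on $E_1^*,\ldots,E_r^*$, with $E_i^*$ of degree $\alpha_i$ and with the monomials as an orthonormal basis. We say that $V_\lambda[\lambda-\beta]=\clf_\beta v_\lambda$ has \emph{depth} $\beta$. Define a positive operator $\mathsf G_\lambda$ on each $\clf_\beta$ by $\langle\mathsf G_\lambda u,u'\rangle=\langle uv_\lambda,u'v_\lambda\rangle$.

\begin{lmma}\label{gram}
On each $\clf_\beta$, the matrix $\mathsf G_\lambda$ has entries in $\cle$, and its nonzero eigenvalues are bounded away from $0$.
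\end{lmma}

\begin{proof}
By \eqref{rel}, the entries are polynomials in the $q_i^{\lambda_i}$. Embed $V_{\mu+\lambda}$ isometrically in $V_\mu\otimes V_\lambda$ by $v_{\mu+\lambda}\mapsto v_\mu\otimes v_\lambda$. The contraction $\langle\,\cdot\,,v_\mu\rangle\otimes1$ intertwines the operators $E_i^*$, so it maps $uv_{\mu+\lambda}$ to $uv_\lambda$. Hence $\mathsf G_\lambda\le\mathsf G_{\lambda+\mu}$, and the $j$-th largest eigenvalue is a nondecreasing function on $P_+=\bbn_0^r$. By Dickson's lemma, the set where it is positive has finitely many minimal elements. The lower bound follows.
\end{proof}

Thus each $y\in V_\lambda$ of depth $\beta$ is $uv_\lambda$ with $\|u\|\le C_\beta\|y\|$. For $\beta\ne0$, write $u=\sum_jE_j^*u_j$. Then $\|y\|^2=\sum_j\langle u_jv_\lambda,E_jy\rangle$, which gives
\begin{equation}\label{gap}
\|y\|\le C_\beta\max_j\|E_jy\|,\qquad y\in V_\lambda[\lambda-\beta],\quad\beta\ne0 .
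\end{equation}

We embed $V_\lambda$ isometrically in the fixed space $\clf$ by $uv_\lambda\mapsto\mathsf G_\lambda^{1/2}u$, and extend operators by zero on the orthogonal complement. Then $E_i^*$ acts as $\mathsf G_\lambda^{1/2}E_i^*\mathsf G_\lambda^{-1/2}$. So the operators $1,K_i,E_i,E_i^*$ of $V_\lambda$ have matrix entries in $\cle$. By \eqref{rel}, the same holds on $X\otimes V_\lambda\otimes Y\subset X\otimes\clf\otimes Y$, for fixed modules $X,Y$.

\begin{dfn}
A family of intertwiners $T_\lambda:X\otimes V_{\lambda+\nu}\otimes Y\to X'\otimes V_{\lambda+\nu'}\otimes Y'$, $\lambda\in P_+$, is \emph{tame} if each of its matrix entries belongs to $\cle$.
\end{dfn}

Intertwiners preserve weights, so these matrices consist of finite blocks whose shape does not depend on $\lambda$. Hence tameness is preserved by composition, adjoints, translation of $\lambda$, tensoring with an identity, and multiplication by elements of $\cle$.

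\begin{lmma}\label{partition}
For any modules $X,Y$ there are finitely many tame families $T_l:V_{\lambda+\nu_l}\to X\otimes V_\lambda\otimes Y$ with $\sum_lT_lT_l^*=1$.
\end{lmma}

\begin{proof}
The highest weights of $X\otimes V_\lambda\otimes Y$ are of the form $\lambda+\nu$, with $\nu$ a weight of $X\otimes Y$. Fix such a $\nu$. The weight space of weight $\lambda+\nu$ lies in a finite dimensional block of $X\otimes\clf\otimes Y$ which is independent of $\lambda$. It meets the simple summands only at bounded depths. By \eqref{gap}, the nonzero eigenvalues of $\sum_jE_j^*E_j$ on it are bounded away from $0$. So the projection $p_\lambda$ onto the highest weight vectors of weight $\lambda+\nu$ has entries in $\cle$.

For $y$ in an orthonormal basis of the block, let $T_y$ be the intertwiner sending $v_{\lambda+\nu}$ to $p_\lambda y$. It sends $\xi$ to $(\mathsf G_{\lambda+\nu}^{-1/2}\xi)\cdot p_\lambda y$, so it is tame. The sum $\sum_yT_yT_y^*$ is the projection onto the isotypic component of $V_{\lambda+\nu}$. Now sum over $\nu$.
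\end{proof}

\subsection{A recursion for traces}

Let $\Phi_\lambda:V_\lambda\to X\otimes V_\lambda$ be tame. For $t$ in the maximal torus, put
\[
\Psi_\lambda(t)=(\mathrm{id}\otimes\Tr)(\Phi_\lambda t)\in X .
\]

\begin{ppsn}\label{recursion}
Fix $i$, and let $\chi_l$ be the character of the $l$-th exterior power of the classical module of highest weight $\varpi_i$. Then, uniformly in $\lambda\in P_+$ and $t$,
\[
\Big\|\sum_l(-1)^l\chi_l(t)\,\Psi_{\lambda-l\varpi_i}(t)\Big\|\le Cq^{\lambda_i}(1+|\lambda|)^n .
\]
\end{ppsn}

\begin{proof}
For an intertwiner $\varphi:N\to X\otimes N$ and a highest weight $\sigma$, compress $\varphi$ to the $\sigma$-isotypic part of $N$ and take the trace over the multiplicity space. Call the result $\tr_\sigma\varphi$. This operation is additive over direct sums and invariant under module isomorphisms, unitary or not. It equals $\sum_a(1\otimes T_a^*)\varphi T_a$ whenever the $T_a$ are intertwiners from the simple module into $N$ and $\sum_aT_aT_a^*$ is the isotypic projection. We use the same notation for modules over a Levi subalgebra.

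Write $\varpi=\varpi_i$, and let $\Lambda_l$ be a $U$-module with character $\chi_l$. Put
\[
\Theta^\nu_\lambda=\sum_l(-1)^l\tr_{\lambda+\nu}\big(\Phi_{\lambda-l\varpi}\otimes1_{\Lambda_l}\big):\ V_{\lambda+\nu}\to X\otimes V_{\lambda+\nu}.
\]
By Lemma \ref{partition} these families are tame, and only finitely many $\nu$ occur. The sum to be estimated is $\sum_\nu(\mathrm{id}\otimes\Tr)(\Theta_\lambda^\nu t)$. Moreover $\dim V_{\lambda+\nu}\le C(1+|\lambda|)^n$ and $\|\Theta_\lambda^\nu\|=\|\Theta^\nu_\lambda v_{\lambda+\nu}\|$. The finitely many coordinates of this last vector lie in $\cle$. So it is enough to show that
\begin{equation}\label{goal}
\Theta^\nu_\lambda v_{\lambda+\nu}\to0\qquad\text{as }\lambda_i\to\infty\text{ with the other coordinates fixed.}
\end{equation}
From now on $o(1)$ refers to this limit.

Let $\mathfrak m$ be the Levi subalgebra obtained by omitting $\alpha_i$. The \emph{level} of a depth $\beta$ is its coefficient of $\alpha_i$. The level zero part $V^\tp_\lambda$ of $V_\lambda$ is the simple $U_q(\mathfrak m)$-module of highest weight $\lambda$. As a subspace of $\clf$ with the operators $E_j$, $j\neq i$, it does not depend on $\lambda_i$. Let $\pi$ denote the projection onto the level zero part; it is $U_q(\mathfrak m)$-linear.

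\medskip\noindent\textbf{Claim 1:} Let $A:V_{\lambda+\nu}\to X\otimes V_{\lambda+\nu'}$ be intertwiners of bounded norm, and put $A^\tp=(1\otimes\pi)A\pi$. Then $A\pi=A^\tp+o(1)$ and $(1\otimes\pi)A=A^\tp+o(1)$.

Write $Av_{\lambda+\nu}=\sum_\beta y_\beta$ according to the depth in the second factor. This is a highest weight vector, so
\[
(1\otimes E_j)y_\beta=-(E_j\otimes K_j)y_{\beta-\alpha_j}.
\]
At any fixed depth the $K_j$ are bounded and $K_i=o(1)$. By \eqref{gap} and induction on $\beta$, we get $y_\beta=o(1)$ whenever $\beta$ has positive level. At fixed depths, $\Delta(E_j^*)=E_j^*\otimes K_j+1\otimes E_j^*$ raises the level by $\delta_{ij}$ up to $o(1)$. Apply $A$ to vectors $uv_{\lambda+\nu}$ with $u$ bounded, as Lemma \ref{gram} allows. It follows that $A$ preserves levels up to $o(1)$ at each fixed depth. The claim involves only finitely many depths, so it is proved.

\medskip\noindent\textbf{Claim 2:} Let $Y$ be a fixed module, and let $R_a:V_{\lambda+\nu_a}\to V_\lambda\otimes Y$ be isometric intertwiners which decompose $V_\lambda\otimes Y$ orthogonally. For large $\lambda_i$, the $U_q(\mathfrak m)$-linear map
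\[
R^\tp=\big((\pi\otimes1)R_a\big)_a:\ \bigoplus_aV^\tp_{\lambda+\nu_a}\to V^\tp_\lambda\otimes Y
\]
is invertible, and its inverse is bounded.

Let $y=\sum_\beta y_\beta$ be a highest weight vector of $V_\lambda\otimes Y$, decomposed by the depth in $V_\lambda$. Now $(E_j\otimes K_j)y_\beta=-(1\otimes E_j)y_{\beta-\alpha_j}$, and $K_j$ is invertible on the fixed module $Y$. By \eqref{gap}, $\|y\|\le C\|y_0\|\le C\|(\pi\otimes1)y\|$. Thus $R^\tp$ is bounded below on the highest weight vectors of each weight, and hence everywhere. By \cite{PRV}, the multiplicity of $V_{\lambda+\nu}$ in $V_\lambda\otimes Y$ is the dimension of $\{y\in Y[\nu]:E_j^{\lambda_j+1}y=0\text{ for all }j\}$, computed at $q=1$. The formula for $\mathfrak m$ omits the condition $j=i$, which is empty for large $\lambda_i$. So the source and target of $R^\tp$ have the same dimension. This proves the claim.

\medskip
Put $A_{ba}=(1\otimes R_b^*)(\Phi_\lambda\otimes1)R_a$, so that $(\Phi_\lambda\otimes1)R_a=\sum_b(1\otimes R_b)A_{ba}$. Multiply this identity by $1\otimes\pi\otimes1$ on the left and by $\pi$ on the right. The two claims give
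\[
(A_{ba}^\tp)_{b,a}=(1\otimes R^\tp)^{-1}(\Phi^\tp_\lambda\otimes1_Y)R^\tp+o(1).
\]
Summing the diagonal entries with $\nu_a=\nu$, we obtain
\[
\big(\tr_{\lambda+\nu}(\Phi_\lambda\otimes1_Y)\big)^\tp=\tr_{\lambda+\nu}(\Phi_\lambda^\tp\otimes1_Y)+o(1),
\]
where the trace on the right is taken for $U_q(\mathfrak m)$.

Apply this with $\lambda-l\varpi$, $\nu+l\varpi$, $\Lambda_l$ in place of $\lambda$, $\nu$, $Y$. We have $V^\tp_{\lambda-l\varpi}=V^\tp_\lambda\otimes\bbc_{-l\varpi}$, and tameness gives $\Phi^\tp_{\lambda-l\varpi}=\Phi_\lambda^\tp\otimes1+o(1)$. Hence
\[
(\Theta_\lambda^\nu)^\tp=\sum_l(-1)^l\tr_{\lambda+\nu}\big(\Phi_\lambda^\tp\otimes1_{\bbc_{-l\varpi}\otimes\Lambda_l}\big)+o(1).
\]
The virtual $U_q(\mathfrak m)$-module $\sum_l(-1)^l\,\bbc_{-l\varpi}\otimes\Lambda_l$ has character $\prod_\kappa(1-t^{\kappa-\varpi})$, where $\kappa$ runs through the weights of $V_\varpi$ with multiplicity. The factor with $\kappa=\varpi$ is zero. So the even and odd parts are isomorphic modules, and the sum vanishes. By Claim 1, this proves \eqref{goal}.
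\end{proof}

\begin{dfn}
A function $f$ on a lattice $\mathsf L$ is \emph{of partition type} if
\[
f(x)=\sum_{a\in\bbn_0^p}\phi(x-a_1\xi_1-\cdots-a_p\xi_p),
\]
where $\phi$ is rapidly decreasing on $\mathsf L$, and $\xi_1,\ldots,\xi_p\in\mathsf L$ lie in an open half-space.
\end{dfn}

\begin{crlre}\label{ptype}
Let $\Phi_\lambda:V_\lambda\to X\otimes V_\lambda$ be tame.
\begin{enumerate}[(i)]
\item For $x\in X$, the function $\lambda\mapsto\Tr\Phi_\lambda[x]$ is of partition type on $P$.
\item Let $x\in X^0$. There is a function of partition type on $P\times P$ whose value at $(\lambda,\sigma)$ is $\Tr(\Phi_\lambda[x]|V_\lambda^\sigma)$ for every $L$-dominant $\sigma$.
\end{enumerate}
\end{crlre}

\begin{proof}
We may assume that $x$ has weight zero. Consider the series
\[
\sum_{\lambda,\mu}\Tr\big(\Phi_\lambda[x]\,\big|\,V_\lambda[\mu]\big)\,z^\lambda t^\mu ,
\]
and multiply it by $\prod_i\prod_\kappa(1-z^{\varpi_i}t^\kappa)$, where $\kappa$ runs through the weights of $V_{\varpi_i}$ with multiplicity. The $i$-th factor is $\sum_l(-1)^l\chi_l(t)z^{l\varpi_i}$. By Proposition \ref{recursion}, the coefficients of the product are $O(q^{\lambda_i}(1+|\lambda|)^n)$ for every $i$. They vanish unless $\lambda\in P_+$ and $|\mu|\le C|\lambda|$. So they decrease rapidly, and the coefficients of the original series are of partition type. Setting $t=1$ gives (i).

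In (ii), the operator $\Phi_\lambda[x]$ commutes with $U_q(\mathfrak l)$. The coefficient of $z^\lambda$ in the series is therefore $\sum_\sigma\Tr(\Phi_\lambda[x]|V_\lambda^\sigma)\ch N_\sigma$. Multiply by $\prod_\alpha(1-t^{-\alpha})$, over the positive roots of $\mathfrak l$, and apply the Weyl character formula.
\end{proof}

\subsection{Zeta functions}

A \emph{symbol family} of order $m\in\bbz$ on a Euclidean space is a smooth function $h_s(x)$, entire in $s$, with an asymptotic expansion $h_s\sim\sum_{j\ge0}h_{s,j}$ at infinity. Here $h_{s,j}$ is smooth for $x\ne0$, entire in $s$, and homogeneous of degree $m-s-j$. The expansion is required to hold with all $x$-derivatives, locally uniformly in $s$. The next lemma rests on two standard ideas: rationality of generating functions of lattice points in cones, and Euler--Maclaurin summation.

\begin{lmma}\label{zeta}
Let $f$ be of partition type on $\mathsf L$.
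\begin{enumerate}[(i)]
\item The restriction of $f$ to any subgroup $\mathsf L'$ is of partition type.
\item For any symbol family $h_s$, the sum $\sum_xf(x)h_s(x)$ extends meromorphically to $\bbc$, with at most simple poles, all at integers.
\end{enumerate}
\end{lmma}

\begin{proof}
Write $\xi(a)=\sum_ja_j\xi_j$.

(i) Let $A:\bbz^p\to\mathsf L/\mathsf L'$ be induced by $\xi$. Call $I\subset\{1,\ldots,p\}$ \emph{good} if it contains the support of a nonzero element of $\bbn_0^p\cap\ker A$. For each good $I$ choose one such element $g_I$. For $x\in\mathsf L$, consider the formal power series
\[
P_x(w)=\prod_{I\ \mathrm{good}}(1-w^{g_I})\sum_{a\in\bbn_0^p,\ x+\xi(a)\in\mathsf L'}w^a .
\]
Its coefficient at $a$ vanishes unless $x+\xi(a)\in\mathsf L'$. In that case it is the sum of $(-1)^{|\mathcal I|}$ over the collections $\mathcal I$ of good sets with $a-\sum_{I\in\mathcal I}g_I\in\bbn_0^p$. In particular the coefficients are bounded independently of $x$.

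Let $I(a)=\{j:a_j\ge\sum_I|g_I|\}$. If $I(a)$ is good, then adding it to $\mathcal I$ or removing it does not affect the condition, and the coefficient is zero. If $I(a)$ is not good, then $A\otimes\bbr$ kills no nonzero nonnegative vector supported on $I(a)$. Otherwise it would kill a rational one, and a multiple of that would lie in $\ker A$. By compactness, $|a|\le C(1+|x|)$ in this case. So $P_x$ is a polynomial of degree at most $C(1+|x|)$.

Since $\phi$ decreases rapidly, so do the coefficients of $\sum_x\phi(x)y^xP_x(y^{\xi_1},\ldots,y^{\xi_p})$. These coefficients are supported on $\mathsf L'$. Together with the vectors $\xi(g_I)\in\mathsf L'$, they exhibit $f|_{\mathsf L'}$ as a function of partition type.

(ii) Let $h_s$ have order $m$, and fix $N$. For large $\operatorname{Re}s$ the sum is $\sum_x\phi(x)\sum_ah_s(x+\xi(a))$. Note that $|\xi(a)|\ge c|a|$ on $[0,\infty)^p$. Expand in $x$ by Taylor's formula to order $N$. By Peetre's inequality the remainder is $O((1+|x|)^C(1+|a|)^{m-\operatorname{Re}s-N})$, locally uniformly in $s$. It contributes a function holomorphic for $\operatorname{Re}s>m+p-N$. So it is enough to treat $Z(h)=\sum_ah_s(\xi(a))$ for an arbitrary symbol family.

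Taylor's formula on the unit cubes gives
\[
\int_{[0,\infty)^p}h_s(\xi(y))\,dy=Z(h)+Z(h')+\big(\text{holomorphic for }\operatorname{Re}s>m+p-N\big),
\]
where $h'$ is a symbol family of order $m-1$. In polar coordinates, the integral is seen to be meromorphic with at most simple poles at $m+p,\,m+p-1,\ldots$. Repeat the argument with $h'$. After $N$ steps the remaining sum converges for $\operatorname{Re}s>m+p-N$. Since $N$ is arbitrary, the lemma follows.
\end{proof}

\begin{thm}\label{dimsp}
Let $b$ belong to the algebra generated by $\cla$, $D$, $|D|$ and $\chi$. Then $\Tr(b|D|^{-s})$ and $\Tr(b(1+D^2)^{-s/2})$ extend meromorphically to $\bbc$, with at most simple poles, all at integers. The dimension spectrum of $(\cla,\clh,D)$ is simple and contained in $\{d,d-1,d-2,\ldots\}$.
\end{thm}

\begin{proof}
Call an operator \emph{negligible} if it shifts $(\lambda,\mu)$ by bounded amounts and has norm $O(e^{-c|\lambda|})$ on $\clh_{\lambda,\mu}$. Such operators remain negligible when multiplied by the generators, and they contribute entire functions. Operators supported on finitely many blocks are negligible.

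By \eqref{mult} and Lemma \ref{partition}, an element of $\cla$ is a finite sum of operators
\[
a=\overline{T'[\zeta]}\otimes T[x],\qquad T,T':V_{\lambda+\nu}\to X\otimes V_\lambda\ \text{ tame},\quad \zeta\in X,\quad x\in X^\kappa,\quad\kappa\in\Gamma.
\]
A product of such operators has the same form, because $T_2[x_2]\,T_1[x_1]=\big((1\otimes T_1)T_2\big)[x_2\otimes x_1]$.

Expand $b$ using \eqref{fg}. Moving a symbol past an operator $a$ only translates the symbol. A term which contains $F$ also contains a translate of $f$. Apart from finitely many blocks, such a term therefore involves only blocks in $\clz$. On these $F^2=1$, and $F$ commutes with each $a$ up to an exponentially small error, by Proposition \ref{F}. Modulo negligible operators, $b$ is thus a finite sum of terms
\[
h(\lambda,\mu)\,a\,\varepsilon^iF^j\otimes\omega,\qquad i,j\in\{0,1\},\quad\omega\in\End\bbs,
\]
with $h$ a classical symbol of integer order. Multiplication by $|D|^{-s}$ or $(1+D^2)^{-s/2}$ turns $h$ into a symbol family $h_s$, up to finitely many blocks.

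A term with $j=1$ is odd for $\varepsilon$, and so has trace zero. The same holds if $(\nu,\kappa)\ne(0,0)$. The trace of any other term is a finite linear combination, over the $\sigma$ with $W_\sigma\ne0$, of the sums
\[
\sum_{\lambda\in P_+,\ \mu\in\Gamma}\overline{\Tr T'_\lambda[\zeta]}\ \Tr\big(T_\lambda[x]\,\big|\,V_\lambda^{\mu+\sigma}\big)\,h_s(\lambda,\mu).
\]
By Corollary \ref{ptype}, the product of the two traces is the restriction of a function of partition type of $(\lambda',\lambda,\mu)\in P^3$ to the subgroup $\{\lambda'=\lambda,\ \mu\in\Gamma\}$. Lemma \ref{zeta} gives the meromorphic continuation and the assertion on the poles.

Finally, $D$ is isospectral to an elliptic operator of order one on $G/H$. By Weyl's law, $|D|^{-s}$ is of trace class for $\operatorname{Re}s>d$. So there are no poles in that half-plane when $b$ is bounded.
\end{proof}

Theorems \ref{triple}, \ref{class} and \ref{dimsp} prove (i)--(iii) of the Main Theorem. Theorem \ref{dimsp} also applies to the functions \eqref{cmzeta}, so all the hypotheses recalled in Sect.~\ref{lif} hold. This gives the last assertion.

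\begin{crlre}
For every closed Poisson--Lie subgroup $H\subset G$ and every $q\in(0,1)$, the Connes--Moscovici residue cocycle of $(\clo(G_q/H_q),\clh,D)$ is defined, and it computes the pairing of $K$-theory with the fundamental class.
\end{crlre}

\begin{crlre}
Let $N\ge3$ and $q\in(0,1)$. The quantum Stiefel manifold $SO_q(N)/SO_q(N-2)$ carries an equivariant, isospectral, regular spectral triple of dimension $2N-3$, which has simple dimension spectrum and represents the fundamental class.
\end{crlre}

\begin{proof}
Take $G=\mathrm{Spin}(N)$. Let $\Gamma$ be generated by the highest weight of the vector representation, and let $S$ index the simple roots orthogonal to that weight. Then $G_q/H_q=\mathrm{Spin}_q(N)/\mathrm{Spin}_q(N-2)$, which is $SO_q(N)/SO_q(N-2)$ by \cite[Sect.~3]{BBS}. In \cite{BBS} invariants are taken on the other side. The two versions are exchanged by a $*$-automorphism of $\clo(G_q)$ which reverses the coproduct, namely transposition of matrix coefficients followed by a rescaling.
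\end{proof}

\begin{rmrk}
The operator $D$ depends on choices, although its spectrum and its $K$-homology class do not. We make no claim about a real structure or about the limit of $D$ as $q\to1$, and we have not determined which integers below $d$ occur in the dimension spectrum. For trivial $H$, we obtain equivariance only under translations on one side, whereas the operator of \cite{NT10} is equivariant on both sides.
\end{rmrk}

\end{document}
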